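\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
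\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\partie}[1]{\bigskip\bigskip
\addtocontents{toc}{\protect\noindent\protect\textbf{#1}\protect\par}
\begin{center}\large\bf #1\end{center}\medskip}

\newtheorem{Thm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sorite}[thm]{Sorite}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{contrex}[thm]{Counterexample}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\abstractname}{Summary}
\begin{document}

\title{Nil ideals, moderate growth and symmetric sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sA$ be a symmetric monoidal category, linear over a field $K$, and let $\sI$ be a monoidal nil ideal such that $\sA/\sI$ is an absolutely semi-simple tensor category of moderate growth. We prove that $\sA\to\sA/\sI$ has a symmetric monoidal section if $\car K\ne2$, find the exact obstruction in characteristic $2$, and prove that the section is unique up to conjugacy in characteristic $0$. Existence and uniqueness both fail without the growth condition. They also fail if symmetry is left out, contrary to a theorem stated by Andr\'e and Kahn. As an application, every affine supergroup in characteristic $0$ has a pro-reductive envelope.
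\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A finite-dimensional algebra which is separable modulo its radical contains a copy of its semi-simple quotient, and any two copies are conjugate. This theorem of Wedderburn and Malcev extends to linear categories \cite[12.1.1]{ak}. When there is a tensor product, one wants a copy which is stable under it, because that is what produces fibre functors and group homomorphisms. For the representations of $\bG_a$, such a statement amounts to the Jacobson--Morozov theorem.

Andr\'e and Kahn state it for every monoidal Wedderburn category with monoidal radical and $\End(\un)=K$ \cite[Th.~2; 13.2.1, 15.3.5]{ak}: a monoidal section would exist, it would be unique up to conjugacy, and in a symmetric category it would be symmetric when $\car K\ne2$. In this generality all three assertions are false (\S\ref{plain}); the errors announced in \cite{err} are different ones. The case needed for their applications is safe. It concerns \emph{symmetric} sections of Kimura categories in characteristic $0$, and was proved independently by O'Sullivan \cite{os1,os2}. For fusion categories of non-zero global dimension one also has Ocneanu rigidity \cite{eno}. These results cover neither orthosymplectic supergroups nor Verlinde categories.

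The purpose of this article is to find the range in which the symmetric statement is true. Write $\tau$ for the symmetry, and call a morphism $d$ \emph{split} if $d=dgd$ for some $g$. The main result is the following (Theorem \ref{main}).

\begin{Thm}\label{T1}
Let $K$ be any field, $\sA$ a pseudo-abelian $K$-linear symmetric monoidal category, and $\sI$ a monoidal ideal such that every $\sI(X,X)$ is nil. Suppose that $\sA/\sI$ is an absolutely semi-simple tensor category of moderate growth.\\
a) The projection $\sA\to\sA/\sI$ has a symmetric monoidal section if and only if $1-\tau_{X,X}$ is split for all $X$. This condition is automatic if $\car K\ne2$.\\
b) If $\car K=0$, any two such sections are conjugate.\\
The section in a) and the conjugation in b) may be prescribed on any tensor subcategory.
\end{Thm}

The restrictions on growth and on the characteristic cannot be removed (\S\S\ref{carp}, \ref{growth}).

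\begin{Thm}\label{T2}
Without the growth condition, existence and uniqueness of symmetric sections both fail in characteristic $0$, even if $\sI^2=0$. With it, uniqueness can fail in every positive characteristic, and existence can fail in characteristic $2$.
\end{Thm}

Theorem \ref{T1} has a consequence in which nothing is assumed about the radical (Theorems \ref{env} and \ref{super}). It extends \cite[Th.~3]{ak} to supergroups, for which the radical is rarely monoidal.

\begin{Thm}\label{T3}
Let $\car K=0$.\\
a) Every rigid pseudo-abelian $K$-linear symmetric monoidal category with $\End(\un)=K$ receives a universal symmetric monoidal functor from a semi-simple tensor category of moderate growth.\\
b) Every affine supergroup $G$ has a homomorphism $G\to G^\red$ which is universal, up to conjugacy, among homomorphisms to linearly reductive affine supergroups.
\end{Thm}

The closest earlier work on b) is that of Entova-Aizenbud and Serganova \cite{es}. They obtain $OSp(1|2)$ from the additive supergroup of dimension $(1|1)$, and consider envelopes built from ``neat'' representations. The supergroup of the whole semisimplification, of which $G^\red$ is a quotient, was studied by Heidersdorf \cite{he}.

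The article has four parts. The first proves the finiteness statements needed to deal with nil ideals. Some such statements are unavoidable, since $\bigcap\sI^n$ is already non-zero for the radical of $\Rep(\bG_a^2)$ \cite[\S19]{ak}.

The second treats ideals of square zero. The obstruction lives on the indecomposable part of $\Tor_3$ of the Hopf algebra of $\sA/\sI$. In characteristic $p$ this is the algebra of a linearly reductive group in $\Ver_p$, and only one simple object, $L_2$, can contribute. It is the object responsible for Etingof's $p$-Jacobi identity \cite{et}. We show directly that it never occurs in the Lie algebra, so no classification of these groups is required.

The third part proves Theorems \ref{T1} and \ref{T2}, and the fourth proves Theorem~\ref{T3}. The use of equivariant commutative algebras and of Hilbert's finiteness theorem, in these two parts, follows O'Sullivan.

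\partie{I. Nil extensions and finiteness}

We show here that a semi-simple tensor category of moderate growth with one generating object is finitely presented, as far as nil extensions can tell.

\section{Nil extensions}

\subsection{Definitions}
All categories are essentially small. A \emph{$\otimes$-category} is an additive, pseudo-abelian, $K$-linear symmetric monoidal category. A \emph{$\otimes$-functor} is $K$-linear, strong monoidal and symmetric. We write $X^n$ for $X^{\otimes n}$.

\begin{defn}
An \emph{absolutely semi-simple tensor category} is a rigid $\otimes$-category $\sC$ with $\End(\un)=K$ whose endomorphism algebras are separable (in particular finite-dimensional) over $K$. It is \emph{moderate} if $\dim_K\sC(X^n,X^n)$ grows at most exponentially in $n$ for every $X$.
\end{defn}

Such a category is semi-simple abelian, and so is $\Ind\sC$. Moderate categories are stable under extension of scalars and under the external product $\boxtimes$, both followed by pseudo-abelian completion. A \emph{tensor subcategory} is a strictly full subcategory containing $\un$ and stable under $\oplus$, $\otimes$, duals and direct summands. We call $\sC$ \emph{algebraic} if it is the smallest tensor subcategory containing some object. It then has a \emph{generator}: a self-dual object $V$, with $\un$ as a summand, such that every object is a summand of some $V^n$.

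Generation of morphisms is another matter. A $\otimes$-category is \emph{of finite type} if there are finitely many objects, and finitely many morphisms between their tensor products, with two properties. First, every object is a summand of a sum of such tensor products. Second, every morphism between such products is obtained from the given ones and the constraints by composition, tensor product and linear combination. Adding finitely many split monomorphisms and retractions, one sees that any finite family of objects with the first property can then be used.

\begin{defn}
A \emph{nil extension} of $\sC$ is a $\otimes$-category $\sA$ with a monoidal ideal $\sI$ such that $\sA/\sI=\sC$ and all elements of all $\sI(X,X)$ are nilpotent. Let $\pi:\sA\to\sC$ be the projection. A \emph{section} is a $\otimes$-functor $s$ with $\pi s=\mathrm{Id}$. A \emph{conjugation} between sections is a monoidal isomorphism $u$ with $\pi(u)=1$.
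\end{defn}

Thus sections are symmetric unless the contrary is stated. A $\otimes$-functor $s$ with an isomorphism $\pi s\simeq\mathrm{Id}$ becomes a section after transport of structure, and we do not distinguish the two notions. Every morphism of $\sC$ is split, so the existence of a section implies
\begin{equation}\tag{S}
1-\tau_{X,X}\ \text{ is split for every }X\in\sA.
\end{equation}
If $\car K\ne2$ then $(1-\tau)/2$ is idempotent, and (S) always holds.

\subsection{Sorites}

\begin{sorite}\label{so1}
Let $\sA$ be a nil extension of $\sC$.\\
a) The functor $\pi$ reflects isomorphisms and split monomorphisms, idempotents lift, and $\sA$ is rigid.\\
b) Every morphism $d$ is the direct sum of an isomorphism and a morphism $d'\in\sI$. It is split if and only if $d'=0$.\\
c) Let $X\to Y\xrightarrow{d}Z$ be a complex in $\sA$ whose image in $\sC$ is exact. Then $d$ is split. Hence it has a cokernel, which $\pi$ preserves.
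\end{sorite}

\begin{proof}
a) The first assertions are standard. For rigidity, lift the evaluation and coevaluation. The two triangle composites lie in $1+\sI$, so they are invertible, and this suffices.

b) Lift a decomposition of $\pi d$ as an isomorphism plus zero, and clear the off-diagonal entries. If $d'=d'gd'$, then $gd'$ is an idempotent in $\sI$, so $d'=0$.

c) Choose a summand $P$ of $X$ which in $\sC$ maps isomorphically onto $\Ker\pi d$. By a), $Y=P\oplus P'$. Then $d$ is zero on $P$ and a split monomorphism on $P'$.
\end{proof}

We use three ways of making new nil extensions. The first is to divide by a monoidal ideal contained in $\sI$. The second is to take the subcategory generated by objects and morphisms whose images generate $\sC$, and to complete it under sums and summands. The third is \emph{pull-back}. Given a monoidal nil ideal $\sJ$ of any $\otimes$-category $\sA$ and a $\otimes$-functor $F:\sC\to\sA/\sJ$, put
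\[\sA'(X,Y)=\sC(X,Y)\times_{(\sA/\sJ)(FX,FY)}\sA(FX,FY).\]
This is a nil extension of $\sC$, and its sections are the liftings of $F$.

\begin{sorite}\label{so2}
These three constructions preserve \emph{(S)}.
\end{sorite}

\begin{proof}
This is clear for quotients. In the other cases the new ideal maps injectively into a nil ideal of $\sA$. Apply \ref{so1} b): a split morphism lying in a nil ideal is zero.
\end{proof}

\subsection{Functors and commutative algebras}\label{dict}
We recall the dictionary of \cite{os1}. For a commutative algebra $B$ in $\Ind\sC$, let $\sC_B$ be the category of free $B$-modules: it has the objects of $\sC$, and $\sC_B(X,Y)=\Hom(X,Y\otimes B)$. If $F:\sC\to\sA$ is a $\otimes$-functor, then $X\mapsto\sA(FX,\un)$ is represented by a commutative algebra $B_F$, whose product comes from $\otimes$. By duality, $\sC_{B_F}$ is the full image of $F$. Its monoidal ideals correspond to the ideals of $B_F$, and finitely generated ones to finitely generated ones. A homomorphism $B\to B'$ gives a $\otimes$-functor $\sC_B\to\sC_{B'}$.

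In particular, a nil extension with a section is of the form $\sC_B$. If it is of finite type, then $B$ is finitely generated, namely by the coefficients of the generating morphisms.

\section{Moderate categories}

In this section and the next three, \emph{$\sC$ is moderate and algebraic}. Put
\[H=H_\sC=\int^X X^\vee\otimes X=\bigoplus_{X\text{ simple}}X^\vee\otimes_{\End X}X.\]
This is a finitely generated commutative Hopf algebra in $\Ind\sC$. Its counit $\varepsilon$ is evaluation, and we write $\fm=\Ker\varepsilon$.

\subsection{Results quoted}\label{quoted}
Suppose $K$ algebraically closed, of characteristic $p$. Let $\sV=\sVec$ if $p=0$ and $\sV=\Ver_p$ if $p>0$; here $\Ver_2=\Vect$ and $\Ver_3=\sVec$. An ind-object of $\sV$ is written $Y=Y_0\oplus Y_{\ne0}$, where $Y_0$ is the isotypic part of $\un$.

\smallskip\noindent
(V1) \cite{de2,ceo} There is a $\otimes$-functor $\omega:\sC\to\sV$. It is exact and faithful, and $\omega H=\sO(G)$ for an affine group scheme $G$ of finite type in $\sV$.

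\smallskip\noindent
(V2) \cite{et,ve} For $p\ge3$ the simple objects of $\Ver_p$ are $L_1=\un,\dots,L_{p-1}$. They are self-dual, and the invertible ones are $\un$ and the odd line $L_{p-1}$. One has $S^iL_m=0$ for $m\ge2$ and $i>p-m$. Also $\Lambda^2L_2\simeq\un$, and $S^{p-2}L_2$ is invertible. The Koszul complex $S(L_m)\otimes\Lambda^\bullet L_m$, for $2\le m\le p-2$, has homology only in degrees $0$ and $m$ \cite[Prop.~5.1]{et}; that of an odd line has homology only in degree $0$.

\smallskip\noindent
(V3) \cite{ve} If $O$ is a finitely generated commutative algebra in $\sV$, then $O_0$ is a finitely generated $K$-algebra, $O$ is a finite $O_0$-module, and $O_{\ne0}$ generates a nilpotent ideal.

\smallskip\noindent
(V4) Let $G$ be any affine group scheme of finite type in $\sV$, $\fg$ its Lie algebra, and $G_0$ the ordinary group scheme defined by the ideal generated by $\sO(G)_{\ne0}$. Then $\sO(G)\simeq\sO(G_0)\otimes S(\fg_{\ne0}^\vee)$ as algebras. The functor $G\mapsto(G_0,\fg)$ is an equivalence with the category of Harish-Chandra pairs, and closed subgroups correspond to subpairs. See \cite{ma1,ma2} for $\sVec$, and \cite[Th.~1.2, Cor.~1.3]{ve}, \cite[Th.~2.16]{ve2}, \cite{ma3} for $\Ver_p$.

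\subsection{Noetherian properties}
The field $K$ is again arbitrary.

\begin{lemma}\label{noeth}
Let $B$ be a finitely generated commutative algebra in $\Ind\sC$. Finitely generated $B$-modules are noetherian. The ring $\Hom(\un,B)$ is noetherian, and $\Hom(X,B)$ is a finite module over it for every $X\in\sC$.
\end{lemma}

\begin{proof}
For the first assertion, extend scalars and use (V1) and (V3). Let $P=X^\vee\otimes B$, and let $N$ be a $\Hom(\un,B)$-submodule of $\Hom(\un,P)$. Since $\Hom(\un,-)$ is exact, $N=\Hom(\un,BN)$. So such submodules satisfy the ascending chain condition.
\end{proof}

\begin{lemma}\label{sub}
Every tensor subcategory of $\sC$ is algebraic.
\end{lemma}

\begin{proof}
Let $\sC'\subsetneq\sC''$ be tensor subcategories, with algebras $H'\subset H''$ and augmentation ideals $\fm'\subset\fm''$. The projection $H\to H'$ along the other summands is $H'$-linear. Hence its composite $\varepsilon'$ with $\varepsilon$ kills $\fm'H$. It does not kill $\fm''$, because $\varepsilon'\ne\varepsilon$ on $H''$. Thus $\fm'H\ne\fm''H$, and tensor subcategories satisfy the ascending chain condition by \ref{noeth}.
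\end{proof}

\begin{prop}\label{ft}
The category $\sC$ is of finite type.
\end{prop}

\begin{proof}
The assertion descends, so we may take $K$ algebraically closed.

1) Suppose that $\omega$ takes values in super vector spaces. We use the Gr\"obner argument of \cite{ss}. Let $V$ be a generator. Let $J_n^{N}\subset V^n$ be the sum of the images, under all permutations, of the $f\otimes V^{n-k}$ with $f:\un\to V^k$ and $1\le k\le N$. Order a homogeneous basis of $\omega V$, and order words of equal length lexicographically. For fixed $N$, the set of leading words of elements of the $\omega J_n^N$ is stable under insertion of letters. By Higman's lemma \cite{hi}, these sets are eventually independent of $N$, and hence so is the family $(J_n^N)_n$. As $\Hom(\un,-)$ is exact, every $\un\to V^n$ with $n$ large is therefore a sum of permuted tensor products of such morphisms of lower degree. We conclude by self-duality of $V$.

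2) Let $p\ge5$, and let $\sC'$ be the tensor subcategory of those $X$ with $\omega X\in\sVec$. It is of finite type by \ref{sub} and 1). Put $O=\sO(G)$ and $P=\{f^p\mid f\in O_0\}$. By (V3), $O$ is finite over $P$.

An element of $(O\otimes O)_0$ is the sum of an element of $O_0\otimes O_0$ and of elements $\un\to L_m\otimes L_m\to O\otimes O$ with $m\ge2$. The latter have $p$-th power zero, since $S^pL_m=0$. So $P$ is a subcoalgebra of $O$, and hence a sum of some of the simple coalgebras $\omega X^\vee\otimes\omega X$. Those that occur are sums of copies of $\un$, which forces $X\in\sC'$. Thus $H$ is finite over $H_{\sC'}$. Consequently there is a self-dual $Z\in\sC$ such that every object is a summand of some $Z\otimes U^n$, where $U$ is a generator of $\sC'$.

Take generating morphisms of $\sC'$, the duality morphisms of $Z$, a split monomorphism $Z\otimes Z\to Z\otimes U^k$ with a retraction, and a morphism $q:Z\to U^l$ through which all morphisms from $Z$ to objects of $\sC'$ factor. These exhibit every word in $Z$ and $U$ as a retract of some $U^n$ or $Z\otimes U^n$. Every morphism $Z\otimes U^n\to\un$ factors through $q\otimes1$. So they generate $\sC$.
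\end{proof}

\section{Finite presentation}

\subsection{A bar complex}
Fix a generator $V$ and put $E_n=\sC(V^n,V^n)$. For a composition $\nu=(n_1,\dots,n_k)$ of $n$ into $k$ positive parts, let $E_\nu=E_{n_1}\otimes_K\dots\otimes_KE_{n_k}$. Put
\begin{equation}\label{bar}
B_k=\bigoplus_{\nu}E_n\otimes_{E_\nu}V^n .
\end{equation}
Since $E_\nu$ is separable, each term is a direct summand of $E_n\otimes_KV^n$. The alternating sum of the maps which merge two adjacent parts makes $B_\bullet$ a complex of objects with $E_n$-action, ending in $B_1=V^n$.

\begin{lemma}\label{exact}
There is $N\ge2$ such that $B_4\to B_3\to B_2\to B_1\to0$ is exact for all $n>N$.
\end{lemma}

\begin{proof}
The graded algebra $R=\bigoplus_n(V^n)^\vee\otimes_{E_n}V^n$ is generated in degree $1$. It is commutative because $E_n$ contains the permutations. By \ref{noeth}, each $\Tor_k^R(\un,\un)$ has finite length, so it vanishes in large degrees. The part of degree $n$ of the normalised bar complex of $R$ is $(V^n)^\vee\otimes_{E_n}B_\bullet$. Finally, $(V^n)^\vee\otimes_{E_n}-$ is exact and faithful, as one sees by decomposing $V^n$ into isotypic parts over $\bar K$.
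\end{proof}

\subsection{Sections modulo finitely generated ideals}

\begin{prop}\label{fp}
Let $\sA$ be a nil extension of $\sC$, and $\sI_1\subset\sI$ a monoidal ideal such that $\sA/\sI_1\to\sC$ has a section. There is a finitely generated monoidal ideal $\sJ\subset\sI_1$ such that $\sA/\sJ\to\sC$ has a section. If $\sA$ is of finite type, then $\sI_1$ is finitely generated.
\end{prop}

\begin{proof}
1) We first describe sections by their effect on the $E_n$. Suppose given, in a nil extension, $\iota:\un\to V$ and $\rho:V\to\un$ with $\rho\iota=1$. Suppose also given $K$-algebra homomorphisms $s_n:E_n\to\End(V^n)$, lifting the identity, with
\begin{equation}\label{graded}
s_{m+n}(a\otimes b)=s_m(a)\otimes s_n(b),\qquad s_2(\tau)=\tau,\qquad s_1(\pi(\iota\rho))=\iota\rho .
\end{equation}
Every section yields such data. Conversely, for $f:V^a\to V^b$ in $\sC$ and $n\ge a,b$, let $f_n=(1\otimes\pi\iota^{\otimes n-b})f(1\otimes\pi\rho^{\otimes n-a})\in E_n$, and put
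\[s(f)=(1\otimes\rho^{\otimes n-b})\,s_n(f_n)\,(1\otimes\iota^{\otimes n-a}).\]
This is independent of $n$, since $f_{n+1}=f_n\otimes\pi(\iota\rho)$. It respects composition, since $(gf)_n=g_nf_n$. It respects $\otimes$, since $f_m\otimes g_n$ and $(f\otimes g)_{m+n}$ differ by permutations, which $s_{m+n}$ preserves. So it extends to a section.

2) Take the data coming from the section of $\sA/\sI_1$. Lift $\iota$ and $\rho$ to $\sA$, and lift $s_n$ linearly for $n\le N$. The required identities in degrees $\le N$ are finite in number. Their defects generate a monoidal ideal $\sJ\subset\sI_1$.

We construct $s_n$ in $\sA/\sJ$ for $n>N$ by induction. The $s_m$ with $m<n$ make $E_\nu$ act on $V^n$ whenever $\nu$ has at least two parts. So \eqref{bar} defines a complex $\tilde B_4\to\tilde B_3\to\tilde B_2$ in $\sA/\sJ$, with $E_n$-action, which lifts $B_4\to B_3\to B_2$. By \ref{exact} and \ref{so1} c), its last map has a cokernel $Y$, and $\pi Y=B_1$.

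Each $\nu$ with two parts gives an $E_\nu$-linear map $V^n\to E_n\otimes_{E_\nu}V^n\to Y$. The maps for $(a,b+c)$ and $(a+b,c)$ agree, because of the summand $(a,b,c)$ of $\tilde B_3$. This common map is invertible modulo $\sI$, hence invertible. Transporting the action of $E_n$ from $Y$ to $V^n$ gives $s_n$ satisfying \eqref{graded}.

3) If $\sA$ is of finite type, then $\sA/\sJ=\sC_B$ with $B$ finitely generated (\S\ref{dict}). So $\sI_1/\sJ$ is finitely generated by \ref{noeth}.
\end{proof}

\partie{II. Obstructions}

This part settles the case $\sI^2=0$. We first compute the homology groups which control it.

\section{Homology of the Hopf algebra}

\subsection{The excluded object}
Here $K$ is algebraically closed of characteristic $p\ge3$, and $O=\omega H=\sO(G)$. The Lie algebra $\fg$ acts faithfully on $O$ by derivations commuting with left translations by $G(K)$. It preserves each summand $\omega X^\vee\otimes\omega X$ and kills the summand for $X=\un$. Hence
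\begin{equation}\label{notin}
1\text{ is not in the image of }\fg\otimes O\to O.
\end{equation}

\begin{lemma}\label{key}
Let $(L,d)$ be $(\un,p-1)$ or $(L_2,p-2)$, and let $x:L\to\fg$. Let $R\subset O$ be a subalgebra which contains the $p$-th powers of elements of $O_0$ and is stable under $x$ and left translations. Suppose that $x$ acts on $R$ through $S(L)/S^{>d}(L)$. Then $\varepsilon\circ x:L\otimes R\to\un$ is zero.
\end{lemma}

\begin{proof}
If not, there is $\xi:L^\vee\to R\cap\Ker\varepsilon$ such that $\varepsilon x(1\otimes\xi)$ is the evaluation. Applying $x$ $d$ times to the $d$-th power of $\xi$ gives
\[u:\un\simeq S^dL\otimes S^dL^\vee\longrightarrow R .\]
By the Leibniz rule, $\varepsilon(u)$ is $d!$ times the canonical pairing, so $\varepsilon(u)\ne0$.

Let $\fa\subset R_0$ be the trivial isotypic part of the image of $S^dL\otimes R\to R$. It contains $u$ and is stable under translations. It is killed by $x$, and is stable under multiplication by the elements of $R_0$ killed by $x$. By (V3), the maximal ideals of $O_0$ are the points of $G(K)$, and the translates of $u$ have no common zero there. So $1=\sum a_iu_i$ with $a_i\in O_0$ and $u_i\in\fa$. Then $1=\sum a_i^pu_i^p\in\fa$, which contradicts \eqref{notin}.
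\end{proof}

\begin{prop}\label{noL2}
The object $L_2$ does not occur in $\fg$.
\end{prop}

For $p=3$ this says that $G$ is purely even, which is due to Masuoka \cite{ma2}. Linearly reductive Lie algebras in the subcategory spanned by the $L_m$ with $m$ odd are studied in \cite{eh}.

\begin{proof}
By \ref{key} with $R=O$, no non-zero $y\in\fg_0$ has $y^p=0$. For any $y\in\fg_0$, the $p$-th power map is therefore bijective on the span of the $y^{p^i}$. So $y$ is a linear combination of $y^p,y^{p^2},\dots$, and acts diagonalisably on $O$ and on $\fg$. It follows that $\fg_0$ is abelian: if $[y,z]=\lambda z$, then $[z,[z,y]]=0$, whence $[z,y]=0$.

Suppose $\Hom(L_2,\fg)\ne0$, and let $x$ be an eigenvector of $\fg_0$ in it, of weight $\chi$. The bracket gives $t:\un\simeq\Lambda^2L_2\to\fg$. This element of $\fg_0$ has weight $2\chi$, so $t=0$ or $\chi=0$. In both cases $t$ commutes with $x$. Hence $R=\Ker(t:O\to O)$ satisfies the hypotheses of \ref{key}.

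On the other hand, $\varepsilon\circ x$ is non-zero on some eigenspace $O^\lambda$ of $t$. Choose $\xi:L_2^\vee\to O^\lambda$ such that $\varepsilon x(1\otimes\xi)$ is the evaluation. Note that $\varepsilon\xi=0$, as $L_2\not\simeq\un$. Contracting $x$ with $\xi$ gives $v\in O^\lambda_0$ with $\varepsilon(v)=\dim L_2=2$. Then $v^{p-1}\xi$ takes values in $R$, and $\varepsilon\circ x$ is non-zero on it. This contradicts \ref{key}.
\end{proof}

\subsection{Indecomposables}
Let $R$ be an augmented commutative algebra. The bar complex $(R^{\otimes n},\partial)$ computes $\Tor^R_\bullet(\un,\un)$, which is an algebra under the shuffle product $*$. Let $Q_n(R)$ be the quotient of $\Tor_n$ by the products of classes of positive degree. By the K\"unneth formula, $Q_n$ turns tensor products into direct sums for $n\ge1$.

\begin{thm}\label{Q}
Let $K$ be any field, and $H'$ the Hopf algebra of a tensor subcategory of $\sC$.\\
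a) $Q_3(H)=0$.\\
b) $Q_2(H')\to Q_2(H)$ is a monomorphism.\\
c) $Q_2(H)=0$ if and only if the group $G_0$ obtained over $\bar K$ is smooth. In characteristic $0$ this holds, and $Q_1(H')\to Q_1(H)$ is a monomorphism.
\end{thm}

\begin{proof}
We may extend scalars to $\bar K$ and apply $\omega$. Let $L$ be a simple summand of $\fg_{\ne0}^\vee$. By \ref{noL2}, either $p=0$ and $L$ is the odd line, or $p\ge5$ and $L=L_m$ with $m\ge3$. By (V2), the Koszul complex of $L$ is exact in homological degrees $1$ and $2$. So for $n\le3$, $\Tor_n^{S(L)}$ is concentrated in internal degree $n$. There it consists of the antisymmetric tensors in $L^n$, and these are shuffle products because $6$ is invertible. By (V4) we get
\[Q_n(\sO(G))\xrightarrow{\ \sim\ }Q_n(\sO(G_0))\qquad(n=2,3).\]
An algebraic group scheme is a local complete intersection. Its $\Tor$ algebra at the origin is therefore an exterior algebra on $Q_1$ tensored with a divided power algebra on $Q_2$, and $Q_2=0$ exactly when it is smooth \cite{ta}. This gives a) and the first part of c).

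By \ref{sub}, $\omega H'=\sO(G')$ with $G'$ of finite type. Let $\phi:G\to G'$ be the homomorphism, and $G''_0$ the image of $G_0$. Then $(G_0'',\Lie G_0''\oplus\phi(\fg_{\ne0}))$ is a subpair of $(G_0',\fg')$, and $\phi$ factors through the corresponding closed subgroup. As $H'\to H$ is injective, this subgroup is $G'$. So $G_0\to G_0'$ is faithfully flat and $\fg_{\ne0}\to\fg'_{\ne0}$ is surjective. In characteristic $0$ it follows that $\fg\to\fg'$ is surjective. Since $Q_1=\fg^\vee$, this completes c).

Finally, the dual of $Q_2(\sO(G_0))$ is the space of symmetric Hochschild $2$-cocycles modulo coboundaries. This is the Andr\'e--Quillen group $D^1(\sO(G_0)/K,K)$. The map $G_0\to G_0'$ is flat with local complete intersection fibres, so $D^2(\sO(G_0)/\sO(G_0'),K)=0$. The Jacobi--Zariski sequence \cite{qu} then gives b).
\end{proof}

\section{Ideals of square zero}

\subsection{The deformation complex}\label{DY}
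Let $\sA$ be an extension of $\sC$ with $\sI^2=0$. Then $\sI\otimes\sI=0$ as well. The functor $X\mapsto\sI(X,\un)$ on $\sC$ is represented by an ind-object $M$, and $\sI(X,Y)=\Hom(X,Y\otimes M)$.

The families of endomorphisms of $X_1\otimes\dots\otimes X_n$ which lie in $\sI$ and are natural in the $X_i$ form the group $\Hom(H^{\otimes n},M)$. In this way the complex of Davydov and Yetter (see \cite[\S7]{eno}) becomes the Hochschild complex of the algebra $H$, acting on $M$ through $\varepsilon$. Since $\Hom(-,M)$ is exact, its $n$-th cohomology group is
\begin{equation}\label{coh}
\Hom(\Tor_n^H(\un,\un),M).
\end{equation}
We write cochains as functions of ``elements'' $x,y,z$ of $H$.

The categories $\sC$ and $\sC\boxtimes\sC$ are separable. So the linear Wedderburn theorem \cite[12.1.1, 12.2.1]{ak} gives a $K$-linear functor $\sigma$ with $\pi\sigma=\mathrm{Id}$, unique up to conjugacy, and a natural isomorphism $J:\sigma X\otimes\sigma Y\to\sigma(X\otimes Y)$ lifting the identity. Transported by $J$, the associativity and the symmetry of $\sA$ are those of $\sC$ multiplied by $1+a$ and $1+c$, for a $3$-cochain $a$ and a $2$-cochain $c$. The pentagon, the hexagon and $\tau^2=1$ become the equations of Eilenberg and Mac Lane:
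\begin{gather}
\delta a=0,\qquad c(x,y)+c(y,x)=0,\label{em1}\\
a(x,y,z)-a(y,x,z)+a(y,z,x)=c\bigl(x,\ \varepsilon(y)z-yz+y\varepsilon(z)\bigr).\label{em2}
\end{gather}
Changing $J$ by a $2$-cochain $b$ changes $a$ by $\pm\delta b$ and $c(x,y)$ by $\pm(b(x,y)-b(y,x))$. The pair $(\sigma,J)$ is monoidal when $a=0$; the unit constraint is then determined. It is a section when moreover $c=0$.

\subsection{Existence and uniqueness}

\begin{prop}\label{sq}
Suppose that $\sI^2=0$ and that \emph{(S)} holds. Let $\sC_1\subset\sC$ be a tensor subcategory.\\
a) Sections exist, and their conjugacy classes form a torsor under $\Hom(Q_2(H),M)$.\\
b) Every section over $\sC_1$ extends to $\sC$.\\
c) In characteristic $0$, every conjugation over $\sC_1$ between two sections extends to $\sC$.
\end{prop}

\begin{proof}
Equation \eqref{em2} reads $a([x]*w)=c(x,\partial w)$ for every $2$-chain $w$. So the class of $a$ in \eqref{coh} vanishes on $\Tor_1*\Tor_2$, which is all of $\Tor_3$ by \ref{Q} a). Hence we may assume $a=0$. Then \eqref{em1} and \eqref{em2} say that $c$ comes from an antisymmetric map $Q_1\otimes Q_1\to M$.

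We claim that this map vanishes on $\Ker(1-\tau)$. That is clear if $\car K\ne2$. In characteristic $2$, (S) and \ref{so1} b) show that $c_{X,X}$ induces the zero map $\Ker(1-\tau_{X,X})\to\Coker(1-\tau_{X,X})\otimes M$. Extend scalars and apply $\omega$, which takes values in $\Vect$. Every $f\in\omega H$ is a matrix coefficient $\lambda\otimes v$ of some $X\in\sC$, and
\[c(f,f)=\langle\lambda\otimes\lambda,\ c_{X,X}(v\otimes v)\rangle=0.\]
The elements $f\otimes f$ span $\Ker(1-\tau)$, so the claim follows.

By semi-simplicity, $c=b\circ(1-\tau)$ for some $b:Q_1\otimes Q_1\to M$. Any such $b$ is a $2$-cocycle. Changing $J$ by $\pm b$ therefore makes $c=0$ and keeps $a=0$. This gives a section.

Any other section is conjugate to one of the form $(\sigma,J(1+b))$, with $b$ a symmetric $2$-cocycle. It is conjugate to $(\sigma,J)$ exactly when $b$ is a coboundary. A cocycle is symmetric exactly when it vanishes on $\Tor_1*\Tor_1$. This proves a). Likewise, the conjugations of a section with itself form the group $\Hom(Q_1(H),M)$.

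These descriptions are compatible with restriction to $\sC_1$. By \ref{Q} b), every section over $\sC_1$ is thus conjugate to a restriction, and so is itself a restriction. In characteristic $0$, \ref{Q} c) shows that any two sections are conjugate and that self-conjugations over $\sC_1$ extend. This gives c).
\end{proof}

\partie{III. Sections}

We now pass from ideals of square zero to nil ideals and remove the assumption that $\sC$ is algebraic. We then test the hypotheses.

\section{The splitting theorem}

\subsection{An intersection theorem}

\begin{prop}\label{krull}
Let $\sA$ be a nil extension of a moderate category $\sC$. If $\sA$ is of finite type and satisfies \emph{(S)}, then for all $X,Y$ one has $\sI^n(X,Y)=0$ for $n$ large.
\end{prop}

\begin{proof}
1) The category $\sC$ is algebraic, and $\sI$ is finitely generated by \ref{fp}. By rigidity it is generated by a single $f:U\to\un$, and then $\sI^n(X,\un)=f^{\otimes n}\circ\sA(X,U^n)$. The functors $X\mapsto\sI^n(X,\un)/\sI^{n+1}(X,\un)$ therefore define a graded commutative algebra $\Gamma$ in $\Ind\sC$, generated by a quotient of $U$.

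The ring $\Hom(\un,\Gamma)$ is noetherian by \ref{noeth}. Its homogeneous elements of positive degree are nilpotent, since $\sI(\un,\un)$ is nil. So it is finite-dimensional, and so is every $\Hom(X,\Gamma)$. Hence each sequence $\sI^n(X,Y)$ is stationary. Put $\sI^\infty=\bigcap\sI^n$.

2) Given a section of $\sA/\sI^n$, pull $\sA/\sI^{n+1}$ back along it. By \ref{so2} and \ref{sq}, the section lifts. By 1), in the limit we get a section of $\sA/\sI^\infty$. So by \ref{fp} again, $\sI^\infty$ is generated by a single $g:W\to\un$.

3) Every morphism of $\sI$ with source $W$ factors through $f^\vee\otimes1:W\to U^\vee\otimes W$. For $n$ large we therefore have
\[g\in\sI^{n+1}(W,\un)=\sI^n(U^\vee\otimes W,\un)\circ(f^\vee\otimes1)=g\circ\sA(U^\vee\otimes W,W)\circ(f^\vee\otimes1).\]
Thus $g=gh$ with $h\in\sI(W,W)$. As $h$ is nilpotent, $g=0$.
\end{proof}

\subsection{The general case}
The following is Theorem \ref{T1}. For the absolute statement, take for $\sC_1$ the sums of copies of $\un$, over which there is a section, unique up to conjugacy.

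\begin{thm}\label{main}
Let $\sA$ be a nil extension of a moderate category $\sC$, and $\sC_1\subset\sC$ a tensor subcategory.\\
a) If \emph{(S)} holds, every section $s_1$ over $\sC_1$ extends to a section over $\sC$.\\
b) If $\car K=0$, every conjugation $u_1$ over $\sC_1$ between two sections $s,t$ extends to a conjugation between $s$ and $t$.
\end{thm}

\begin{proof}
1) Suppose first that $\sC$ is algebraic. By \ref{sub} and \ref{ft}, $\sC$ and $\sC_1$ are of finite type. For a), replace $\sA$ by the subcategory generated by liftings of generators of $\sC$ and by the images under $s_1$ of generators of $\sC_1$. For b), use the images under $s$ and $t$ of generators of $\sC$, together with the value of $u_1$ on a generator of $\sC_1$. In both cases the data factor through the new $\sA$, which is of finite type. So \ref{krull} applies, and it suffices to make compatible constructions modulo each $\sI^n$.

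For a), suppose given a section of $\sA/\sI^n$ extending $s_1$. Pull $\sA/\sI^{n+1}$ back along it and apply \ref{sq} b).

For b), suppose that after conjugating $t$ we have $s\equiv t$ and $u_1\equiv1$ modulo $\sI^n$. Modulo $\sI^{n+1}$, $s$ and $t$ are sections of the same pull-back. By \ref{sq} c), a conjugation by elements of $1+\sI^n$ gives the same congruences modulo $\sI^{n+1}$.

2) In general, by Zorn's lemma it is enough to extend the data from $\sC_1$ to the tensor subcategory $\sC_2$ generated by $\sC_1$ and an algebraic tensor subcategory $\sD$. Put $\sC_0=\sC_1\cap\sD$. By semi-simplicity, every morphism from $X\in\sC_1$ to $Y\in\sD$ factors uniquely through the projection of $X$ onto its largest summand in $\sC_0$.

For a), step 1) gives a section $s_\sD$ over $\sD$ which agrees with $s_1$ on $\sC_0$. Consider $F=s_1\otimes s_\sD:\sC_1\boxtimes\sD\to\sA$ and the homomorphism $B_F\to B_{\pi F}$ of \S\ref{dict}. On $X\boxtimes Y^\vee$ this is the projection $\sA(X,Y)\to\sC(X,Y)$. Write $\phi\in\sC(X,Y)$ as $gf$, passing through an object of $\sC_0$, and put
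\[\theta(\phi)=s_\sD(g)\,s_1(f).\]
As the two sections agree on $\sC_0$, this is independent of the factorisation. It is therefore natural in $X$ and $Y$ and compatible with $\otimes$. So $\theta$ is an algebra homomorphism splitting $B_F\to B_{\pi F}$. It defines a section on the full image of $\pi F$, which extends $s_1$. The pseudo-abelian completion of this image is $\sC_2$.

For b), step 1) gives a conjugation $v$ over $\sD$ which agrees with $u_1$ on $\sC_0$. Then $u_1\otimes v$ is a monoidal isomorphism between the two functors on $\sC_1\boxtimes\sD$ given by $s$ and $t$. We must check that it is natural for all morphisms of $\sC$ between objects $X\otimes Y$. By duality it is enough to consider morphisms from an object of $\sC_1$ to an object of $\sD$. These factor through $\sC_0$, where $u_1=v$.
\end{proof}

\begin{cor}\label{lift}
Let $\sJ$ be a monoidal nil ideal of any $\otimes$-category $\sA$, and let $F:\sC\to\sA/\sJ$ be a $\otimes$-functor with $\sC$ moderate. If $\car K\ne2$, then $F$ lifts to $\sA$. If $\car K=0$, any two liftings are conjugate.
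\end{cor}

\begin{proof}
Apply \ref{main} to the pull-back.
\end{proof}

\begin{cor}\label{smooth}
Let $\sC$ be moderate and algebraic, over any field. The group $G_0$ is smooth if and only if, in every nil extension of $\sC$, all sections are conjugate.
\end{cor}

\begin{proof}
By \ref{Q} c), smoothness means $Q_2(H)=0$. If it holds, step 1) above applies with \ref{sq} a) in place of \ref{sq} c). Otherwise apply \ref{sq} a) to $\sC_{\un\oplus M}$, where $M=Q_2(H)$ is given square zero.
\end{proof}

\section{Counterexamples}

We write $K[e]$ for the dual numbers, $e^2=0$.

\subsection{Sections which are only monoidal}\label{plain}
The cohomology classes used here are well known; see for instance \cite[Ex.~7.3]{eno}. We have not seen their conflict with \cite{ak} pointed out.

\begin{contrex}\label{c1}
Take the $\Z^3$-graded free $K[e]$-modules of finite rank, with associativity $1+e\,x_1y_2z_3$ in degrees $(x,y,z)$. This is a Wedderburn category with monoidal radical $(e)$, as in \cite[13.2.1]{ak}. A monoidal section would make $x_1y_2z_3$ a coboundary of the group $\Z^3$. It is not one, since it takes the value $1$ on the cycle obtained by antisymmetrising the standard basis.
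\end{contrex}

\begin{contrex}\label{c2}
Requiring $\End(\un)=K$ does not help. Let $\car K=0$, let $G$ be reductive, and let $M\in\sC=\Rep(G)$ satisfy $M^G=0$. Give $M$ square zero. Then $\sA=\sC_{\un\oplus M}$ is a Kimura category with $\End(\un)=K$, and \eqref{coh} is $\Hom_G(\Lambda^n\fg^\vee,M)$.

Take $G=SL_2$ and $M=\Lambda^2\fg^\vee$. With dual bases $(x_i)$ of $\fg$ and $(x^i)$ of $\fg^\vee$, the formula
\[J_{X,Y}=1+\sum_{i,j}x_i\otimes x_j\otimes(x^i\wedge x^j)\]
makes the inclusion $\sC\to\sA$ a monoidal section. It is not symmetric, so it is not isomorphic to the obvious section.

Take instead $G=\bG_m^3\rtimes\{\pm1\}$, with $-1$ acting by inversion, and $M=\Lambda^3\fg^\vee$. Twist the associativity of $\sA$ by a normalised $3$-cocycle of non-zero class. By the computation of \S\ref{DY}, the result has no monoidal section.
\end{contrex}

\begin{rem}
The gap in \cite[\S13.6]{ak} is the following. The vanishing of $H^2$ of the free algebra on the objects gives a cochain defined on \emph{words}. Its value on the two-letter word $AB$ is then used as though it were its value on the one-letter word $A\otimes B$. The linear results of \cite[\S12]{ak}, used above, do not depend on this.
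\end{rem}

\subsection{Positive characteristic}\label{carp}

\begin{contrex}
Let $\car K=2$. Give the $\Z$-graded free $K[e]$-modules of finite rank the symmetry $(1+e)^{mn}$ in degrees $(m,n)$. There is an obvious monoidal section. There is no symmetric one, because $1-\tau=e$ on the square of the line of degree~$1$. An example of this kind is asked for in \cite[15.3.7]{ak}.
\end{contrex}

\begin{contrex}
In characteristic $p$, \ref{smooth} shows that $\Rep(\mu_p)$ has a nil extension with non-conjugate sections.
\end{contrex}

\subsection{Faster growth}\label{growth}
Let $\car K=0$.

\begin{contrex}
For $t\in K\setminus\Z$, Deligne's category $\Rep(GL_t)$ is semi-simple \cite[\S10]{de3}. The category $\Rep(GL_{t+e})$ over $K[e]$ is an extension of it with $\sI^2=0$. A section would send the standard object to an object of dimension $t$ isomorphic to the standard object, which has dimension $t+e$. So there is no section.
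\end{contrex}

Uniqueness is harder to break. We use the fact that the Cantor set carries no finitely additive signed measure of mass $1$ invariant under homeomorphisms.

\begin{prop}\label{cantor}
There is an absolutely semi-simple tensor category $\sC$ such that $\sC\otimes_KK[e]\to\sC$ has two non-conjugate sections.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of homeomorphisms of the Cantor set. Snowden \cite{sn} constructs a rigid symmetric monoidal category $\mathcal P$ whose pseudo-abelian completion is a semi-simple tensor category with finite-dimensional $\Hom$ spaces. Its objects are the $\Gamma$-sets $Y$ with open stabilisers and finitely many orbits, and its tensor product is the cartesian product. Its morphisms are the $\Gamma$-invariant matrices, multiplied by integration for a measure $\mu$ on $\Gamma$-sets. The trace form on $\mathcal P(Y,Y)$ is non-degenerate, and it pairs an orbit in $Y\times Y$ only with its transpose. Nilpotent endomorphisms have trace zero.

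1) Let $D$ be the group of locally constant $\Z$-valued functions on the Cantor set, modulo constants. Consider pairs $(Y,d)$ with $d:Y\to D$ equivariant. As morphisms take the matrices supported on the pairs $(y,y')$ with $d(y)=d'(y')$. Degrees add under tensor product, and $(Y,-d)$ is dual to $(Y,d)$. The endomorphism algebra of $(Y,d)$ is spanned by a set of orbits stable under transposition. So its trace form is non-degenerate, and it is semi-simple. Let $\sC$ be the pseudo-abelian completion.

2) The function
\[\beta(f,g)=\min(f+g)-\min f-\min g\]
is a $\Gamma$-invariant symmetric $2$-cocycle on $D$. Let $b$ be the natural endomorphism of $(Y,d)\otimes(Y',d')$ given by the diagonal matrix $\beta(d(y),d'(y'))$. Then $J=1$ and $J=1+eb$ both make $\sC\to\sC\otimes_KK[e]$ a section.

3) Suppose they are conjugate. Then there is a natural endomorphism $u$ of the identity of $\sC$ with $u_{X\otimes X'}=u_X\otimes1+1\otimes u_{X'}+b$. Let $\lambda_{Y,d}(y)$ be the diagonal entry of $u_{(Y,d)}$ at $y$.

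If $\phi:Y\to Y'$ is equivariant and $d=d'\phi$, the graph of $\phi$ makes $(Y,d)$ a summand of $(Y,0)\otimes(Y',d')$. Since $\beta(0,-)=0$, we get
\[\lambda_{Y,d}(y)=\lambda_{Y,0}(y)+\lambda_{Y',d'}(\phi y).\]
Taking $\phi=1$ gives $\lambda_{Y,0}=0$. Taking $\phi=d$, with $Y'$ its image, then gives $\lambda_{Y,d}(y)=\lambda(d(y))$ for an invariant function $\lambda:D\to K$ with $\lambda(0)=0$. Moreover $\lambda(f+g)=\lambda(f)+\lambda(g)+\beta(f,g)$.

So $f\mapsto\min f-\lambda(f)$ is additive and invariant on locally constant functions, and takes the value $1$ on the constant $1$. All non-empty proper clopen sets are conjugate under $\Gamma$, so their characteristic functions get a common value $\alpha$. Cutting such a set in two gives $\alpha=2\alpha$, while cutting the whole space in two gives $2\alpha=1$. This is absurd.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\partie{IV. Envelopes}

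In this last part $\car K=0$. We apply the splitting theorem to categories whose radical need not be monoidal.

\section{The universal semi-simple category}

\subsection{The general construction}
Let $\sA$ be any rigid $\otimes$-category with $\End(\un)=K$. Its largest proper monoidal ideal $\sN$ is the kernel of the trace pairing \cite[\S7.1]{ak}. Let $\sA^\sss$ be the full subcategory of summands of objects $FY$, where $F:\sC\to\sA$ runs through the $\otimes$-functors with $\sC$ moderate. It is stable under duals. Using $F\otimes F':\sC\boxtimes\sC'\to\sA$, one sees that it is stable under $\oplus$ and $\otimes$.

\begin{lemma}\label{ss}
The category $\sA^\red=\sA^\sss/\sN$ is moderate, and $\sA^\sss$ is a nil extension of it.
\end{lemma}

\begin{proof}
It suffices to work in the full image $\sC_B$ of one functor $F$, with $\sC$ algebraic. Here $\Hom(\un,B)=K$, and $\sN$ corresponds to the largest proper ideal $\fn$ of $B$.

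An element $f$ of $\sN(Y,Y)$ lies in $\sC_{B'}(Y,Y)$ for a finitely generated subalgebra $B'$. This algebra of endomorphisms is finite-dimensional by \ref{noeth}. If $f$ is not nilpotent, $\sN(Y,Y)$ therefore contains a non-zero idempotent. Its coefficients generate a finitely generated ideal $\fa$ of $B$ with $0\ne\fa=\fa^2\subset\fn$.

Extend scalars and apply a super fibre functor $\omega$. By Nakayama's lemma, $\omega\fa$ is generated by an even idempotent of the supercommutative algebra $\omega B$. This idempotent is unique, hence invariant under the supergroup, hence a scalar. So $\fa=0$ or $\fa=B$, a contradiction. Thus $\sN$ is nil.

A homomorphism from $\omega(B/\fn)$ to a field $L$ gives a trace-preserving $\otimes$-functor $\sC_{B/\fn}\to\sVec_L$. The trace pairing of $\sC_{B/\fn}$ is non-degenerate with values in $K$. So a finite $K$-independent family of morphisms has a dual family, and its image is $L$-independent. This gives $\dim_K\End(Y^n)\le r^{2n}$, where $r$ is the total dimension of $\omega Y$. Nilpotent endomorphisms have trace zero. Hence the endomorphism algebras are semi-simple, and so separable.
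\end{proof}

\begin{thm}\label{env}
There is a $\otimes$-functor $s:\sA^\red\to\sA$ such that, for every moderate $\sC$, composition with $s$ is a bijection between isomorphism classes of $\otimes$-functors $\sC\to\sA^\red$ and $\sC\to\sA$.
\end{thm}

\begin{proof}
By \ref{ss} and \ref{main}, $\pi:\sA^\sss\to\sA^\red$ has a section $s$. Every $F:\sC\to\sA$ takes values in $\sA^\sss$. The functors $F$ and $s\pi F$ both lift $\pi F$, so they are isomorphic by \ref{lift}. Hence composition with $\pi$ is inverse to composition with $s$.
\end{proof}

\subsection{Supergroups}
Let $G$ be an affine supergroup over $K$, not necessarily of finite type. Let $\Rep(G)\supset\sVec$ be the category of all its finite-dimensional super representations, and $\omega_G$ the forgetful functor. Call $G$ \emph{linearly reductive} if $\Rep(G)$ is semi-simple.

\begin{thm}\label{super}
There is a homomorphism $\Lambda:G\to G^\red$, with $G^\red$ linearly reductive, such that every homomorphism $\phi:G\to P$ to a linearly reductive affine supergroup is of the form $\psi\Lambda$. The homomorphism $\psi$ is unique up to conjugation by $P(K)$.
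\end{thm}

\begin{proof}
Take $\sA=\Rep(G)$. By \ref{main} a), choose $s$ to be the identity on $\sVec$. Let $G^\red$ be the supergroup of automorphisms of $\omega_Gs$ which are trivial on $\sVec$. By super Tannaka duality \cite[\S8]{de1}, $\sA^\red\simeq\Rep(G^\red)$, and $s=\Lambda^*$ for a homomorphism $\Lambda$.

The liftings $\phi^*$ and $s\pi\phi^*$ of $\pi\phi^*$ agree on $\sVec$. By \ref{main} b), applied to the pull-back, they are related by a conjugation which is trivial on $\sVec$. Applying $\omega_G$ identifies $\omega_P$ with $(\omega_Gs)\pi\phi^*$. This defines $\psi$ with $\psi\Lambda=\phi$.

If $\psi\Lambda=\psi'\Lambda$, applying $\pi$ gives a monoidal isomorphism $\psi^*\simeq\psi'^*$ which is trivial on $\sVec$. Such an isomorphism is an element of $P(K)$ conjugating $\psi$ into $\psi'$.
\end{proof}

The representations which come from $G^\red$ can be recognised without knowing that group.

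\begin{cor}
Let $K$ be algebraically closed. A representation $X$ of $G$ extends to $G^\red$ if and only if no indecomposable summand of any $X^a\otimes(X^\vee)^b$ has superdimension $0$. In particular, this property is stable under direct sums and tensor products.
\end{cor}

\begin{proof}
The representations which extend are the objects of $\sA^\sss$. An indecomposable representation has superdimension $0$ exactly when its identity lies in $\sN$. As endomorphism algebras are finite-dimensional, the condition says that $\sN$ is nil on the rigid pseudo-abelian full subcategory generated by $X$. This is necessary by \ref{ss}. If it holds, then in the quotient by $\sN$ the trace pairing is non-degenerate and nilpotent endomorphisms have trace zero, so the quotient is moderate. By \ref{main} it has a section, and hence $X\in\sA^\sss$.
\end{proof}

\end{document}
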